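\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\bigskip}

\begin{document}

\begin{center}
{\bf The complete family of bright soliton solutions of a multi-component\\ modified nonlinear Schr\"odinger equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

\noindent A single determinantal formula is given for the bright solitons of the $n$-component modified nonlinear Schr\"odinger equation, and it is proved to be complete. It covers simple, multiple-pole and algebraic solitons in any combination, and it is never singular. Every finite-mass solution of the gauge equivalent system that is a ratio of exponential polynomials is given by the formula. So is every limit of the known $N$-soliton solutions with bounded spectral parameters. An alternative expression identifies the solutions with rational vector functions obeying one inequality, and leads to the exact mass and the sharp amplitude bound. Finally, the rational soliton of degree $N$ is shown to split into exactly $N$ algebraic solitons at distances of order $\sqrt{|t|}$.

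\section{Introduction}

Coupled equations of nonlinear Schr\"odinger (NLS) type with a derivative nonlinearity describe short pulses in birefringent fibers and polarized Alfv\'en waves. This paper concerns the integrable system [1]
\[
\ii q_t+q_{xx}+\mu|q|^2q+\ii\gamma\,(|q|^2q)_x=0,\qquad q=(q_1,\dots,q_n)^T,\quad |q|^2=\sum_{k=1}^n|q_k|^2, \tag{1.1}
\]
where $n$ is arbitrary, $\mu$ and $\gamma$ are real, and $\gamma\ne0$.

Matsuno [2] expressed the bright $N$-soliton solution of (1.1) by determinants, and later treated nonzero boundary conditions [3]. A Darboux transformation for the coupled system is given in [4]. The formula of [2] requires spectral parameters with $p_j\neq p_k$ for $j\ne k$ and $p_j+p_k^*\neq0$. It therefore omits multiple-pole solitons and the algebraic soliton of Kaup and Newell [5]. Its regularity is asserted in [2] without proof.

For $n=1$, many of the omitted solutions have been constructed by limits of Darboux transformations [6] and by Riemann--Hilbert methods [7]. Matrix spectral parameters and Sylvester equations [8] give such solutions without limits, as M\"uller-Hoissen and Ye [9] have shown for the closely related scalar and matrix Fokas--Lenells equations. Rational solitons of the massive Thirring model are analyzed in [10]. For the scalar derivative NLS equation, the potentials with trivial transmission coefficient are shown in [11] to solve stationary higher-order equations. To our knowledge, it has remained open whether the known constructions exhaust the bright solutions expressible by polynomials and exponentials, even for $n=1$.

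Our purpose is to settle this question for all $n$. We extend the formula of [2] to a family of globally regular solutions with no restriction on multiplicities or resonances (theorem 2.1). The use of matrix identities in this step follows [8, 9]. The principal result is that the family is complete: neither an ansatz in polynomials and exponentials (theorem 2.2) nor a limit with bounded spectral parameters (theorem 2.3) gives another bright solution.

The plan is as follows. Section 2 recalls the bilinear form and states these theorems. Section 3 collects formulas for the linear problem, and section 4 proves theorem 2.1. Section 5 describes the solutions by polynomials and proves theorem 2.3. Section 6 proves theorem 2.2. Section 7 treats the mass, the amplitude and the rational solitons. Section 8 contains concluding remarks.

\section{Bilinearization and general bright $N$-soliton solution}

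\subsection{Bilinearization}

The reductions in this subsection are those of [2]. An asterisk denotes the complex conjugate and a dagger the Hermitian conjugate. The substitution
\[
q(x,t)=\sqrt{2/|\gamma|}\ \ee^{\ii(\mu x/\gamma-\mu^2t/\gamma^2)}\,\tilde q\bigl(\operatorname{sgn}(\gamma)(x-2\mu t/\gamma),t\bigr) \tag{2.1}
\]
reduces (1.1) to the case $\mu=0$, $\gamma=2$, which we assume from now on. All results thus hold for either sign of $\mu$. The gauge transformation
\[
q=\ee^{\ii\theta}u,\qquad \theta_x=-|u|^2,\qquad \theta_t=2\im(u^\dagger u_x)+|u|^4 \tag{2.2}
\]
turns (1.1) into
\[
\ii u_t+u_{xx}+Vu=0,\qquad V=2\ii u^\dagger u_x. \tag{2.3}
\]
With $u=g/f$ and Hirota's operators $D_x,D_t$, the bilinear form of (2.3) is
\begin{gather}
(\ii D_t+D_x^2)g_j\cdot f=0\qquad(j=1,\dots,n), \tag{2.4}\\
D_xf\cdot f^*=\ii\sum_{k=1}^n|g_k|^2, \tag{2.5}\\
D_x^2f\cdot f^*=\ii\sum_{k=1}^nD_xg_k\cdot g_k^*. \tag{2.6}
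\end{gather}

\subsection{General bright $N$-soliton solution}

By \emph{data of size $N$} we mean $N\times N$ matrices $P$ and $M_0$, an $N\times n$ matrix $a$ with columns $a_j$, and a column vector $y_0\in\mathbb C^N$, such that
\[
\ii(M_0-M_0^\dagger)=aa^\dagger,\qquad PM_0+M_0^\dagger P^\dagger=y_0y_0^\dagger,\qquad \det M_0\neq0. \tag{2.7}
\]
The general solution of (2.7) is $M_0=H_1-\frac{\ii}{2}aa^\dagger$, $P=(\ii H_2+\frac12y_0y_0^\dagger)M_0^{-1}$. Here $a$, $y_0$ and the Hermitian matrices $H_1,H_2$ are arbitrary apart from $\det M_0\ne0$. Put
\[
y=\ee^{Px+\ii P^2t}y_0,\qquad M=M_0+\int_{(0,0)}^{(x,t)}\bigl\{yy^\dagger\,dx+\ii(y_xy^\dagger-yy_x^\dagger)\,dt\bigr\}. \tag{2.8}
\]
The integrand is closed because $y_t=\ii y_{xx}$.

\head{Theorem 2.1.} {\it For any data, the determinants
\[
f=\det M,\qquad g_j=\begin{vmatrix}M&y\\-a_j^\dagger&0\end{vmatrix}\qquad(j=1,\dots,n) \tag{2.9}
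\]
satisfy (2.4)--(2.6), and $f$ has no zero on $\mathbb R^2$. The functions
\[
u=g/f=a^\dagger M^{-1}y,\qquad q=gf^*/f^2 \tag{2.10}
\]
are real-analytic solutions of (2.3) and (1.1), and $\int_{-\infty}^\infty|q|^2dx\le2\pi N$.}

\bigskip
Let $\mathcal S_N$ be the set of functions $u$ given by data of size at most $N$, with $\mathcal S_0=\{0\}$. The \emph{degree} of $u$ is the least $N$ with $u\in\mathcal S_N$. A change of basis $(P,M,a,y)\to(SPS^{-1},SMS^\dagger,Sa,Sy)$ does not alter $u$.

Take $P=\operatorname{diag}(p_j)$ with distinct $p_j$ and $p_j+p_k^*\ne0$, and $y_0=(1,\dots,1)^T$. The two equations in (2.7) then have a unique solution $M_0$, and
\[
M_{jk}=\frac{y_jy_k^*-\ii p_k^*(aa^\dagger)_{jk}}{p_j+p_k^*}. \tag{2.11}
\]
Lemma 4.2 below shows that $\det M_0\neq0$ holds automatically. With $a_{ks}=2\alpha'_{sk}$, the matrix (2.11) is $2(A'+B')$ in theorem 5.1 of [2], which is shown there to be equivalent to theorem 2.1 of [2]. We call these solutions \emph{simple}.

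An \emph{exponential polynomial} is a finite sum of terms $c(t)x^\alpha\ee^{px}$, where $\alpha\ge0$ is an integer, $p$ is a complex constant and $c$ is analytic. The determinants (2.9) are of this form. The main result is the converse.

\head{Theorem 2.2.} {\it Let $f\not\equiv0$ and $g_1,\dots,g_n$ be exponential polynomials, defined for $t$ in an open interval $I$. Suppose that $u=g/f$ solves (2.3) where $f\neq0$, and that $u(\cdot,t)\in L^2(\mathbb R)$ for $t\in I$. Then $u$ is the restriction of an element of $\mathcal S_N$ for some $N$.}

\bigskip
Note that $f$ and $g$ need not satisfy the bilinear equations here. The second completeness statement concerns limits.

\head{Theorem 2.3.} {\it A function belongs to $\mathcal S_N$ if and only if it is a locally uniform limit on $\mathbb R^2$ of simple solutions of size at most $N$ whose parameters $p_j$ remain bounded.}

\section{Notation and some basic formulas for the linear problem}

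\subsection{Notation}

For a polynomial or a formal Laurent series $F=\sum F_k\lambda^{-k}$ with matrix coefficients, put $F^\sharp=\sum F_k^\dagger(-\lambda)^{-k}$. A \emph{differential polynomial} is a polynomial, without constant term, in the components of $u$, $u^\dagger$ and their $x$-derivatives. A vector $y$ is \emph{cyclic} for $P$ if the vectors $P^ky$ span $\mathbb C^N$.

We write the Lax pair for a scalar $d$ and an $n$-vector $m$ in the form
\begin{align}
m_x&=\lambda m-ud,& d_x&=\ii u^\dagger m_x, \tag{3.1}\\
m_t&=\ii(\lambda m_x-u_xd+ud_x),& d_t&=\ii u^\dagger m_t+u_x^\dagger m_x. \tag{3.2}
\end{align}
By (3.1), the first equation of (3.2) is equivalent to $m_t=\ii(m_{xx}+2ud_x)$.

\subsection{Formulas}

\noindent{\bf Lemma 3.1.} {\it If $u$ solves (2.3), then (3.1) and (3.2) are compatible and imply
\[
2\lambda d_x=-\ii d_t+d_{xx}+Vd. \tag{3.3}
\]
For any $u$, (3.1) implies that the following quantity is independent of $x$:}
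\[
\Delta=dd^\sharp+\ii\lambda m^\sharp m. \tag{3.4}
\]

\noindent{\bf Proof.} Substitution gives
\begin{align*}
-\ii d_t&=\lambda d_x-\tfrac12Vd+\ii|u|^2d_x-\ii u_x^\dagger m_x,\\
d_{xx}&=\lambda d_x-\tfrac12Vd-\ii|u|^2d_x+\ii u_x^\dagger m_x,
\end{align*}
and the sum is (3.3). Using it, we find $(m_x)_t-(m_t)_x=\ii(\ii u_t+u_{xx}+Vu)d=0$, and then $(d_t)_x-(d_x)_t=(\ii u_t+u_{xx}+Vu)^\dagger m_x=0$. The relation $\Delta_x=0$ follows from (3.1) and its conjugate, $m^\sharp_x=-\lambda m^\sharp-d^\sharp u^\dagger$, $d^\sharp_x=\ii\lambda m^\sharp u+\ii|u|^2d^\sharp$. \qed

The ratio $r=m/d$ obeys the Riccati equation
\[
r_x=\lambda r-u-\sigma r,\qquad \sigma=\ii u^\dagger(\lambda r-u). \tag{3.5}
\]
From now on, $r=\sum_{k\ge0}r_k\lambda^{-k-1}$ denotes its unique formal solution:
\[
r_0=u,\qquad r_{k+1}=r_{k,x}+\sum_{j=1}^k\sigma_jr_{k-j},\qquad \sigma_j=\ii u^\dagger r_j. \tag{3.6}
\]
Thus $r_k-\partial_x^ku$ is a differential polynomial of order less than $k$. Consequently, \emph{the series $r$ at one point determines all $x$-derivatives of $u$ there}. For an analytic solution of (2.3) it determines $u$ itself, since (2.3) supplies the $t$-derivatives. Define
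\begin{gather}
Y=\ii\{\lambda(\lambda r-u)-u_x+\sigma u\},\qquad \tau=\ii u^\dagger Y+u_x^\dagger(\lambda r-u), \tag{3.7}\\
h=(1+\ii\lambda r^\sharp r)^{-1},\qquad K=hr=\sum_{k\ge0}K_k\lambda^{-k-1},\qquad Z=hrr^\sharp. \tag{3.8}
\end{gather}
The series $\sigma,\tau,h-1,K,Z$ contain only negative powers of $\lambda$, and their coefficients are differential polynomials. We write $\sigma_k,\tau_k,h_k$ for the coefficients of $\lambda^{-k}$.

\head{Lemma 3.2.} {\it For any smooth $u$,
\[
\begin{gathered}
h_x=(\sigma+\sigma^\sharp)h=\ii\lambda(u^\dagger K+K^\sharp u),\qquad Z_x=-uK^\sharp-Ku^\dagger,\\
K_x=(\lambda+\ii|u|^2)K-hu+\ii\lambda Zu.
\end{gathered}\tag{3.9}
\]
If $u$ solves (2.3), then also}
\[
r_t=Y-\tau r,\qquad \tau_x=\sigma_t,\qquad 2\lambda\sigma=-\ii\tau+\sigma_x+\sigma^2+V. \tag{3.10}
\]

\noindent{\bf Proof.} The series $d=\exp\int\sigma\,dx$ and $m=rd$ solve (3.1). We have $h=dd^\sharp/\Delta$, $K=md^\sharp/\Delta$ and $Z=mm^\sharp/\Delta$, and differentiation gives (3.9).

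The equation $r_t=Y-\tau r$ is the Riccati form of (3.2). By compatibility, $E=r_t-Y+\tau r$ solves the linearization of (3.5),
\[
E_x=(\lambda-\sigma)E-\ii\lambda(u^\dagger E)r.
\]
The leading term of $\lambda E$ cannot cancel, so $E=0$. Compatibility then gives $\tau_x=\sigma_t$. The last relation is (3.3) for $d=\exp\int(\sigma\,dx+\tau\,dt)$. \qed

These identities are algebraic. They persist for complex $x,t$ when $u$ and $u^\dagger$ are independent holomorphic functions satisfying (2.3) and its conjugate.

\section{Proof of the general bright $N$-soliton solution}

\subsection{Formulas}

\noindent{\bf Lemma 4.1.} {\it For all real $x$ and $t$,}
\[
\ii(M-M^\dagger)=aa^\dagger,\qquad PM+M^\dagger P^\dagger=yy^\dagger. \tag{4.1}
\]

\noindent{\bf Proof.} The integrand in (2.8) is Hermitian, which gives the first relation. The second holds at the origin, and $PM_x+M_xP^\dagger=(yy^\dagger)_x$ and $PM_t+M_tP^\dagger=\ii(P^2yy^\dagger-yy^\dagger P^{\dagger2})=(yy^\dagger)_t$. \qed

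\noindent{\bf Lemma 4.2.} {\it If matrices $P,M,a,y$ satisfy (4.1), then $\ker M$ is invariant under $P^\dagger$ and is annihilated by $a^\dagger$ and $y^\dagger$. In particular, $M$ is invertible if $y$ is cyclic.}

\head{Proof.} Let $Mz=0$. Multiplying (4.1) by $z^\dagger$ on the left and $z$ on the right gives $a^\dagger z=0$ and $y^\dagger z=0$. The first relation then gives $M^\dagger z=0$, so $\ker M=\ker M^\dagger$. The second gives $M^\dagger P^\dagger z=0$. \qed

\subsection{Proof of the regularity}

Suppose that $M(x_1,t_1)z=0$. By lemma 4.2, $y(x_1,t_1)^\dagger P^{\dagger k}z=0$ for all $k\ge0$, so $y^\dagger z$ vanishes identically in $x$ and $t$. By (2.8), $Mz$ is constant. Hence $M_0z=0$ and $z=0$. This proves $f\neq0$. It also shows, with lemma 4.1, that $\mathcal S_N$ is invariant under translations.

\subsection{Proof of (2.4)--(2.6)}

Put $\phi=M^{-1}y$, so that $u=a^\dagger\phi$ and $w\equiv f_x/f=y^\dagger\phi$. We show that
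\[
\ii u_t+u_{xx}+2w_xu=0,\qquad w-w^*=\ii|u|^2,\qquad w_x=\ii u^\dagger u_x. \tag{4.2}
\]
Let $M\psi=\eta$, where $\ii\eta_t+\eta_{xx}=0$. Apply $\ii\partial_t+\partial_x^2$ and use $\ii M_t+M_{xx}=2yy_x^\dagger$. The result is
\[
\ii\psi_t+\psi_{xx}+2(y^\dagger\psi)_x\,\phi=0. \tag{4.3}
\]
The choice $\eta=y$ gives the first relation of (4.2). By (4.1),
\[
y^\dagger=\phi^\dagger M^\dagger=\phi^\dagger M+\ii u^\dagger a^\dagger,\qquad y_x^\dagger=\phi^\dagger(yy^\dagger-PM). \tag{4.4}
\]
The first of these, applied to $\phi$, gives $w=w^*+\ii|u|^2$. Since $M\phi_x=Py-wy$, we also obtain
\[
w_x=y_x^\dagger\phi+y^\dagger\phi_x=\phi^\dagger(wy-Py)+\phi^\dagger(Py-wy)+\ii u^\dagger u_x=\ii u^\dagger u_x.
\]
After division by $f^2$ and $|f|^2$, respectively, (2.4) and (2.5) are the first two relations of (4.2). Equation (2.6) becomes
\[
w_x+w_x^*+(w-w^*)^2=\ii\{u^\dagger u_x-u_x^\dagger u+(w-w^*)|u|^2\},
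\]
which follows from the last two. Equation (2.3) is also immediate from (4.2).

Next, $\theta=-2\arg f$ satisfies (2.2). Indeed, $\im w=\frac12|u|^2$, and (4.4) gives
\[
\im(f_t/f)=\re\bigl(y^\dagger M^{-1}y_x-\phi^\dagger y_x\bigr)=\re\{\ii u^\dagger(u_x+wu)\}=-\im(u^\dagger u_x)-\tfrac12|u|^4.
\]
Hence $q$ solves (1.1).

An invertible matrix with $\ii(M-M^\dagger)\ge0$ has nonzero eigenvalues in the closed lower half-plane. Let $\Theta(M)\in[-N\pi,0]$ be the sum of their arguments, each taken in $[-\pi,0]$. This is a continuous branch of $\arg\det M$, so
\[
|q|^2=|u|^2=2\,\partial_x\Theta(M). \tag{4.5}
\]
The mass bound follows, and theorem 2.1 is proved. \qed

\section{Alternative expression of the general bright $N$-soliton solution}

A \emph{pair of degree $N$} consists of a monic polynomial $d(\lambda)$ of degree $N$ and an $n$-vector polynomial $m(\lambda)$ of degree less than $N$. It is \emph{reduced} if $d$ and $m$ have no common zero. It is \emph{admissible} if
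\[
\Delta(\ii\kappa)=|d(\ii\kappa)|^2-\kappa|m(\ii\kappa)|^2\ge0\qquad\text{for all real }\kappa. \tag{5.1}
\]
Inserting or cancelling a common factor preserves admissibility. We put
\[
\Omega=\{p:\re p>0\}\cup\{\ii\kappa:\kappa>0\}.
\]

\noindent{\bf Lemma 5.1.} {\it For any data, let $\chi=\det(\lambda-P)$ and $\Phi=M^{-1}(\lambda-P)^{-1}y$. Then
\[
d=\chi\,(1+y^\dagger\Phi),\qquad m=\chi\,a^\dagger\Phi \tag{5.2}
\]
is an admissible pair with $\Delta=\chi\chi^\sharp$. It solves (3.1) and (3.2), and $m/d=r$.}

\head{Proof.} Put $\hat d=1+y^\dagger\Phi$. Differentiation gives $\Phi_x=\lambda\Phi-\hat d\phi$. By (4.4),
\[
\hat d_x=\phi^\dagger\{(yy^\dagger-PM)\Phi+\lambda M\Phi-\hat dy\}+\ii u^\dagger a^\dagger\Phi_x.
\]
The braces vanish because $(\lambda-P)M\Phi=y$. This proves (3.1), and hence $m/d=r$.

Multiplying the second relation of (4.1) by $\Phi^\sharp$ and $\Phi$ gives
\[
\lambda\Phi^\sharp(M-M^\dagger)\Phi-\Phi^\sharp y-y^\dagger\Phi=\Phi^\sharp yy^\dagger\Phi,
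\]
which is $\Delta=\chi\chi^\sharp$.

The equation for $m_t$ is (4.3) with $\psi=\Phi$. Comparing it with $r_t=Y-\tau r$ gives $(d_t-\tau d)r=0$. This is the equation for $d_t$ unless $u\equiv0$. In that case $m=0$, and $dd^\sharp=\chi\chi^\sharp$ forces $d$ to be constant. \qed

The next theorem is an analogue of the description of explicit potentials of Dirac systems by rational Weyl functions [12]. The inequality (5.1) reflects the derivative nonlinearity.

\head{Theorem 5.1.} {\it The relation $r|_{x=t=0}=m/d$ is a bijection between the solutions of degree $N$ and the reduced admissible pairs of degree $N$. Each solution of degree $N$ has data of size $N$ in which $y_0$ is cyclic and the eigenvalues $p_1,\dots,p_N$ of $P$ lie in $\Omega$. These numbers, called the spectrum of $u$, are determined by $\Delta=\chi\chi^\sharp$.}

\head{Proof.} By lemma 5.1, data of size $N$ give, after cancellation, a reduced admissible pair of degree at most $N$. This pair depends only on $u$, and it determines $u$ by section 3.2. It remains to realize a reduced admissible pair of degree $N$ by data of the stated kind.

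Since $\Delta^\sharp=\Delta$ and (5.1) holds, $\Delta=\chi\chi^\sharp$ for a unique monic $\chi$ with zeros in $\re\lambda\ge0$. For $\kappa<0$ we have $\Delta(\ii\kappa)>0$, because the pair is reduced. If $d(0)=0$, then $m(0)\neq0$ and (5.1) fails for small $\kappa>0$. Hence the zeros of $\chi$ lie in $\Omega$.

Let $v(\lambda)=(1,\lambda,\dots,\lambda^{N-1})^T$ and $y_0=(0,\dots,0,1)^T$. Let $P$ be the companion matrix defined by $(\lambda-P)v(\lambda)=\chi(\lambda)y_0$. Then $y_0$ is cyclic. Write $m=c^\dagger v$, and define an $N\times N$ matrix $X$ by
\[
(\lambda+\zeta^*)\,v(\zeta)^\dagger Xv(\lambda)=d(\zeta)^*d(\lambda)+\ii\lambda\,m(\zeta)^\dagger m(\lambda)-\chi(\zeta)^*\chi(\lambda). \tag{5.3}
\]
This is possible because the right-hand side has degree at most $N$ in each of $\lambda,\zeta^*$ and vanishes for $\zeta^*=-\lambda$. We claim that
\[
X-X^\dagger=\ii cc^\dagger,\qquad y_0^\dagger Xv=d-\chi,\qquad X^\dagger P+P^\dagger X=X^\dagger y_0y_0^\dagger X. \tag{5.4}
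\]
For the first relation, interchange $\lambda$ and $\zeta$ in (5.3), conjugate and subtract. For the second, compare the coefficients of $\zeta^{*N}$. These two relations and $Pv=\lambda v-\chi y_0$ give
\begin{align*}
v(\zeta)^\dagger(X^\dagger P+P^\dagger X)v(\lambda)
&=d(\zeta)^*d(\lambda)-\chi(\zeta)^*\chi(\lambda)\\
&\quad-(d-\chi)(\zeta)^*\chi(\lambda)-\chi(\zeta)^*(d-\chi)(\lambda)\\
&=(d-\chi)(\zeta)^*\,(d-\chi)(\lambda),
\end{align*}
which is the third.

As in lemma 4.2, (5.4) shows that $\ker X=\ker X^\dagger$ is annihilated by $c^\dagger$ and invariant under $P$. If it were nonzero, it would contain an eigenvector $v(p)$ with $\chi(p)=0$. Then $m(p)=0$ and $d(p)=0$, which is excluded. We may therefore put $M_0=X^{-1}$ and $a=M_0^\dagger c$. Then (5.4) gives (2.7), and (5.2) returns the given pair at the origin. \qed

For a pair of degree $N$, replace $u$ and $u_x$ in (3.1) and (3.2) by the coefficients of $\lambda^{N-1}$ in $m$ and in $\lambda m-ud$, respectively. This gives two autonomous polynomial systems of ordinary differential equations for the coefficients of the pair. We call them the $x$-flow and the $t$-flow. We also note that
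\[
|d(\ii\kappa)|^2+|\kappa|\,|m(\ii\kappa)|^2=\Delta(\ii\kappa)\qquad(\kappa\le0). \tag{5.5}
\]
Thus a bound on the coefficients of $\Delta$ bounds those of $d$ and $m$.

\head{Proof of theorem 2.3.} An admissible pair of degree $N$ is a common factor times a reduced one. By theorem 5.1 and lemma 5.1, it is the initial value of a global solution of both flows, in which the common factor stays constant. The leading coefficient of $m$ belongs to $\mathcal S_N$. It depends continuously on the initial pair, locally uniformly in $(x,t)$.

Consider a convergent sequence of simple solutions with bounded $p_j$. We may assume that their size is constant. By (5.5) and $\Delta=\chi\chi^\sharp$, their pairs at the origin have a convergent subsequence. The limit pair is admissible, so the limit solution lies in $\mathcal S_N$.

Conversely, take the reduced pair of $u\in\mathcal S_N$. Replacing $m$ by $(1-\epsilon)m$ makes (5.1) strict for all $\kappa$. Strictness and reducedness are open conditions. The discriminant of $\Delta$ is a polynomial in the real and imaginary parts of the coefficients of the pair. It is nonzero when $m=0$ and $d$ has distinct zeros in $\re\lambda>0$. Hence the given pair is a limit of reduced admissible pairs for which $\chi$ has distinct zeros in $\re\lambda>0$, and these zeros stay bounded. For such pairs, a change of basis makes $P$ diagonal and $y_0=(1,\dots,1)^T$. The corresponding solutions are simple. \qed

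\section{Proof of the completeness}

We prove theorem 2.2 by showing that the functions $K_k$ span a finite-dimensional space. This requires bounds, independent of $k$, on their growth and on their poles. The rationality of $r$ then follows.

Assume $u\not\equiv0$. Multiplying $f$ and $g$ by $f^*$, we may assume that $f$ is real, so that $u^\dagger=g^\dagger/f$. Collect like terms in $f,g,g^\dagger$. Choose a complex disc $T$, centered at some $t_0\in I$, on which all coefficients that occur are holomorphic and have no zeros.

Let $\beta_1,\dots,\beta_\rho$ be a basis of the additive group generated by the exponents of $f,g,g^\dagger$, and put $e_i=\ee^{\beta_ix}$. The functions $x,e_1,\dots,e_\rho$ are algebraically independent over the meromorphic functions of $t$. Every differential polynomial is a rational function of them, whose denominator is a power of $f$.

\subsection{Growth at infinity}

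For $\omega\in\mathbb R^\rho$, give $x$ the weight $1$, $e_i$ the weight $\omega_i$, and functions of $t$ the weight $0$. For a Laurent polynomial, $\deg_\omega$ is the largest weight of a term. For a quotient it is the difference of the degrees. It is continuous in $\omega$ and is not increased by $\partial_x$ or $\partial_t$. For a vector we take the largest degree of a component.

\head{Lemma 6.1.} {\it There is a sequence $x_l\to+\infty$ along which $u(\cdot,t_0)$ and all its $x$-derivatives tend to zero. There is an $\omega^0$ with $\deg_{\omega^0}u<0$ and $\deg_{\omega^0}u^\dagger<0$.}

\head{Proof.} The translates $f^s=f(\cdot+s,t_0)$ and $g_j^s=g_j(\cdot+s,t_0)$ lie in a finite-dimensional space of entire functions, on which all norms are equivalent. In the norm of $L^2(0,1)$,
\[
\|g_j^s\|\le C\|u(\cdot,t_0)\|_{L^2(s,s+1)}\|f^s\|=o(\|f^s\|)\qquad(s\to+\infty).
\]
Along a sequence, $f^s/\|f^s\|$ converges to a nonzero entire function. In a complex neighborhood of a real point where this function is nonzero, $u(\cdot+s,t_0)\to0$ uniformly. This proves the first claim.

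Let $(b,\alpha)$ be the lexicographically largest value of $(\re p,\alpha)$ among the terms of $f$. The coefficients of $f^s$ show that $\|f^s\|$ is comparable to $s^\alpha\ee^{bs}$. The same rule applies to each nonzero $g_j$, whose largest value must therefore be smaller. Take $\omega_i^0=R\re\beta_i$ with $R$ large. \qed

\noindent{\bf Lemma 6.2.} {\it For all $k$ and $\omega$, $\deg_\omega K_k\le\deg_\omega u$.}

\head{Proof.} Let $\mathcal B$ be the ring of rational functions with $\deg_\omega\le0$ for all $\omega$. It is closed under differentiation and conjugation. For a nonzero component $u_j$, (2.3) gives
\[
V=-(\ii u_{j,t}+u_{j,xx})/u_j, \tag{6.1}
\]
so $V\in\mathcal B$.

We claim that a differential polynomial $G\ne0$ with $G_x\in\mathcal B$ belongs to $\mathcal B$. First let $1,\omega_1,\dots,\omega_\rho$ be rationally independent. Distinct monomials then have distinct weights. Expanding $1/f$ in a geometric series, we write $G$ as a formal sum of terms $c(t)x^\alpha\ee^{px}$, $\alpha\in\mathbb Z$, of decreasing weights. Suppose that the leading term has positive weight. If $p\ne0$, then $G_x$ has the same positive degree, which is excluded. If $p=0$, then $G_x$ contains $\alpha cx^{\alpha-1}$, since differentiation does not mix different exponents $p$. Hence $\alpha=1$. Thus either $\deg_\omega G\le0$ or $\deg_\omega G=1$. By continuity this alternative holds for all $\omega$. Since $\mathbb R^\rho$ is connected and $\deg_{\omega^0}G<0$, the claim follows.

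Now $\sigma_1=V/2\in\mathcal B$. If $\sigma_1,\dots,\sigma_k\in\mathcal B$, then $\tau_{k,x}=\sigma_{k,t}$ gives $\tau_k\in\mathcal B$, and (3.10) gives $\sigma_{k+1}\in\mathcal B$. Likewise, $h_x=(\sigma+\sigma^\sharp)h$ gives $h_k\in\mathcal B$ by induction. The lemma follows from (3.6) and $K=hr$. \qed

\subsection{Order of the poles}

The idea is to compare two growth rates. The $t$-equation allows the coefficients of $r$ to grow only like $\sqrt{k!}$, whereas poles of unbounded order would force growth like $k!$. The first fact is a Gevrey estimate of a kind familiar in singular perturbation theory [13].

\head{Lemma 6.3.} {\it On a compact subset of a domain of $\mathbb C^2$ in which $u$ and $u^\dagger$ are holomorphic solutions of (2.3) and its conjugate,}
\[
|r_k|\le C^{k+1}\sqrt{k!}\,. \tag{6.2}
\]

\noindent{\bf Proof.} Put $\epsilon=1/\lambda$ and $r=\epsilon u+\epsilon^2z$, so that $z_k=r_{k+1}$. The equation $r_t=Y-\tau r$ takes the form
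\[
z=u_x-\ii\epsilon^2z_t+\epsilon F.
\]
Here $F$ is a polynomial in $\epsilon$ and $z$, of degree two in $z$, with holomorphic coefficients. On a small disc $|t-t_1|<\delta\le1$, use the Nagumo norms $\|\varphi\|_k=\sup(\delta-|t-t_1|)^k|\varphi(t)|$. They satisfy
\[
\|\varphi\|_{k+1}\le\|\varphi\|_k,\qquad \|\varphi\psi\|_{j+k}\le\|\varphi\|_j\|\psi\|_k,\qquad \|\varphi_t\|_{k+1}\le\ee(k+1)\|\varphi\|_k,
\]
the last by Cauchy's inequality. Moreover, $(k-1)\sqrt{(k-2)!}\le\sqrt{k!}$, and $i!\,j!\le k!$ for $i+j\le k$. Hence $\sum_k\|z_k\|_k\epsilon^k/\sqrt{k!}$ is majorized by the power series solution $B$ of
\[
B=C+\ee\,\epsilon^2B+C\epsilon(1+B)^2/(1-\epsilon).
\]
This series converges near $\epsilon=0$ by the implicit function theorem. The constants are locally uniform in $x$. \qed

\noindent{\bf Lemma 6.4.} {\it There is an integer $L$ such that, at $t=t_0$, $f^{3L}K_k$ is a polynomial in $x,e_1^{\pm1},\dots,e_\rho^{\pm1}$ for every $k$.}

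\head{Proof.} Substitute $e_i=\zeta_i\ee^{\beta_ix}$ with $\zeta\in(\mathbb C\setminus\{0\})^\rho$. This commutes with $\partial_x$ and $\partial_t$, so (2.3) and its conjugate hold for every $\zeta$. Our functions become meromorphic in $(x,t,\zeta)$ on $\mathbb C\times T\times(\mathbb C\setminus\{0\})^\rho$. It suffices to show that $f^{3L}K_k$ is holomorphic there. Indeed, a rational function of $(x,e)$ without poles for $e_1\cdots e_\rho\neq0$ is a polynomial of the stated kind.

Let $L\ge1$ bound the order of vanishing, at any point, of $f$ and of the nonzero $g_j,g_j^*$. Their total degrees in $(x,e)$, after negative powers are cleared, give such a bound. None of these functions vanishes on a whole line $(t,\zeta)={\rm const}$. Near a generic point of any component of $\{f=0\}$, each of them is therefore a power of $\xi=x-x_0(t,\zeta)$ times a nonvanishing function. The polar set of $f^{3L}K_k$ is a union of such components. We thus need only show that $K_k$ has a pole of order at most $3L$ in $\xi$ near such a point.

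Fix $\zeta$. By (6.1),
\[
V=-\ell(\ell-1)\xi^{-2}+O(\xi^{-1}),\qquad |\ell|\le L,
\]
where $\ell$ is the exponent of $\xi$ in $u_j$. Define
\[
d=\exp\int(\sigma\,dx+\tau\,dt)=\sum_{k\ge0}d_k\lambda^{-k},\qquad m=rd=\sum_{k\ge0}m_k\lambda^{-k-1}.
\]
The form is closed, so its residue $\nu(\lambda)$ on $\xi=0$ is independent of $t$. Hence $d=\xi^\nu\tilde d$, where $\tilde d$ has meromorphic coefficients. Each $d_k$ and $m_k$ is a polynomial in $\log\xi$ with meromorphic coefficients.

Bounds of the type (6.2) are preserved by products, integration and exponentiation of series. They therefore hold for $\nu^j\tilde d$ and $\nu^jr\tilde d$ on a small circle $|\xi|=\delta\le1$, locally uniformly in $t$. By Cauchy's inequality, for $s\geq0$,
\[
\bigl|\text{coefficient of }\xi^{-s}\log^j\xi\text{ in }d_k\text{ or }m_k\bigr|\le C_j^{k+1}\sqrt{k!}\,. \tag{6.3}
\]
On the other hand, (3.3) and (3.1) give
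\[
2d_{k+1,x}=-\ii d_{k,t}+d_{k,xx}+Vd_k,\qquad m_{k+1}=m_{k,x}+ud_{k+1}. \tag{6.4}
\]

Suppose that the most singular term of some $d_k$ is $c(t)\xi^{-s}\log^j\xi$ with $s>L$. By (6.4), that of $d_{k+1}$ is
\[
-\frac{s(s+1)-\ell(\ell-1)}{2(s+1)}\,c(t)\,\xi^{-s-1}\log^j\xi.
\]
The fraction is at least $(s-L)/2$. After $l$ steps, the coefficient has modulus at least $|c(t)|\,l!/2^l$. This contradicts (6.3) as $l\to\infty$. So all $d_k$ have poles of order at most $L$, and all $ud_k$ have poles of order at most $2L$.

Suppose next that a component of some $m_k$ has a pole of order $s\ge2L$. By (6.4), its most singular coefficient is multiplied successively by $-s,-(s+1),\dots$. This again contradicts (6.3).

The same argument applies to $d^\sharp$. By (3.9), $K$ equals $md^\sharp$ times a series independent of $x$. Hence the pole of $K_k$ has order at most $3L$. \qed

\subsection{Proof of theorem 2.2}

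Put $t=t_0$. This does not increase the degree of a differential polynomial, because no coefficient of $f$ vanishes. Apply lemma 6.2 with $\omega=0$ and with $\omega$ equal to each coordinate vector and its negative. It shows that the polynomials of lemma 6.4 involve a finite set of monomials independent of $k$. The $K_k$ therefore span a finite-dimensional space.

Consequently, there is a nonzero polynomial $R(\lambda)$ with constant coefficients such that the coefficients of $\lambda^{-1}$ in $RK$ and $RK^\sharp$ vanish for all $x$. Write $[F]_j$ for the coefficient of $\lambda^{-j}$ in $RF$. Suppose that $[K]_j=0$ and $[K^\sharp]_j=0$ for some $j\ge1$. Then (3.9) and its conjugate give
\begin{gather*}
[K]_{j+1}=([h]_j-\ii[Z]_{j+1})u,\qquad [K^\sharp]_{j+1}=-u^\dagger([h]_j-\ii[Z]_{j+1}),\\
\partial_x[h]_j=\ii(u^\dagger[K]_{j+1}+[K^\sharp]_{j+1}u),\qquad \partial_x[Z]_{j+1}=-u[K^\sharp]_{j+1}-[K]_{j+1}u^\dagger.
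\end{gather*}
The function $u(\cdot,t_0)$ is meromorphic and square integrable, hence analytic on $\mathbb R$. Thus $([h]_j,[Z]_{j+1})$ solves a homogeneous linear system on $\mathbb R$ with integrable coefficients of size $O(|u|^2)$. By lemma 6.1 it tends to zero along $x_l$, so it vanishes by Gronwall's inequality. Hence $[K]_{j+1}$ and $[K^\sharp]_{j+1}$ vanish too. By induction, $RK$ and $Rh$ are polynomials in $\lambda$, and $r=K/h$ is rational.

Write $r|_{x=0}=m/d$ with a reduced pair, of degree $N$ say, and let the pair evolve by the $x$-flow. Since $\Delta$ is conserved, (5.5) shows that the solution is bounded and global. The leading coefficient of $m$ is an analytic function whose series $r$ at $x=0$ is that of $u$. It therefore equals $u$, and $m=rd$ for all $x$. Along $x_l$, every $r_k$ tends to zero while $d$ stays bounded. Hence $m\to0$ and
\[
\Delta(\ii\kappa)=\lim_{l\to\infty}|d(\ii\kappa;x_l)|^2\ge0\qquad(\kappa\in\mathbb R).
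\]
The pair is admissible. By theorem 5.1 and a translation in $t$, some element of $\mathcal S_N$ coincides with $u$ at $t=t_0$. Both functions are analytic solutions of (2.3) where $f\ne0$, so they coincide for all $t\in I$. \qed

\section{Mass, amplitude and rational solitons}

\subsection{Mass and amplitude}

For $n=1$, formula (7.1) below agrees with the trace formula and mass quantization recalled in [11]. A scalar bound of the type (7.2) is known for finite-gap solutions [14].

\head{Theorem 7.1.} {\it A solution of degree $N$ with spectrum $p_1,\dots,p_N$ satisfies
\begin{gather}
\int_{-\infty}^\infty|q|^2dx=\sum_{j=1}^N(\pi+2\arg p_j),\qquad -\frac\pi2<\arg p_j\le\frac\pi2, \tag{7.1}\\
|q(x,t)|\le\sum_{j=1}^N\sqrt{2(|p_j|+\im p_j)}. \tag{7.2}
\end{gather}
Any $N$ points of $\Omega$, with repetitions allowed, form the spectrum of a solution that attains equality in (7.2).}

\head{Proof of (7.1).} Use the data of theorem 5.1 and fix $t$. We have $\Theta(SMS^\dagger)=\Theta(M)$ for invertible $S$, because the determinant changes by a positive factor and $GL(N,\mathbb C)$ is connected.

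Let $W=\int_0^xyy^\dagger dx$. For $z\neq0$, $z^\dagger y$ is a nonzero exponential polynomial whose exponents have nonnegative real parts. It is not in $L^2(0,\infty)$. Since $W$ increases, $W^{-1}\to0$ as $x\to+\infty$. Hence $W^{-1/2}MW^{-1/2}$ tends to the unit matrix, and $\Theta\to0$.

For $x\to-\infty$, write $P=P_1\oplus P_2$, where $P_2$ carries the $N_2$ imaginary eigenvalues. Denote the corresponding blocks of $y$ and $a$ by superscripts. Then $y^{(1)}$ decays exponentially and $y^{(2)}$ grows at most polynomially. The blocks $M_{12},M_{21}$ stay bounded, and $M_{11}$ has a limit $B$. Rescaling the second block by $(\int_x^0y^{(2)}y^{(2)\dagger}dx)^{-1/2}$ on both sides, we obtain the limit $B\oplus(-1_{N_2})$. By (4.1),
\[
\ii(B-B^\dagger)=a^{(1)}a^{(1)\dagger},\qquad P_1B+B^\dagger P_1^\dagger=0.
\]

We show that $B$ is invertible. Otherwise, lemma 4.2 gives $z\neq0$ with $a^\dagger z=0$ and $P^\dagger z=p^*z$, $\re p>0$. Then (2.7) gives $(P+p^*)M_0z=(y_0^\dagger z)y_0$, and $y_0^\dagger z\ne0$ by cyclicity. At the origin, $\Phi(-p^*)=-z/(y_0^\dagger z)$. So $d$ and $m$ both vanish at $-p^*$, although the pair is reduced.

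The matrix $G=\ii P_1B$ is Hermitian and invertible. It satisfies the Lyapunov equation $P_1^{-1}G+G(P_1^{-1})^\dagger=a^{(1)}a^{(1)\dagger}$, and the eigenvalues of $P_1^{-1}$ have positive real parts. Hence $G>0$. The matrix $G^{-1/2}BG^{-1/2}$ is similar to $-\ii P_1^{-1}$. Therefore $\Theta\to-\sum_{j=1}^N(\frac\pi2+\arg p_j)$, where each imaginary $p_j$ contributes $-\pi$. Now (4.5) gives (7.1). \qed

\noindent{\bf Proof of (7.2).} Choose $s_j$ with $s_j^2=\ii p_j$ and $\im s_j>0$. Write
\[
\prod_{j=1}^N(s-s_j)(s+s_j^*)=A(s)-\ii B(s)
\]
with real polynomials $A$ and $B$. Then $A$ is even and monic of degree $2N$, and $B$ is odd. The leading coefficient of $B$ is $b=2\sum\im s_j$, which is the right-hand side of (7.2). All zeros of the product lie in the upper half-plane. By the Hermite--Biehler theorem, the zeros of $A$ and $B$ are real, simple and interlacing. For real $s$, (5.5) reads
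\[
|d(-\ii s^2)|^2+s^2|m(-\ii s^2)|^2=|\chi(-\ii s^2)|^2=A(s)^2+B(s)^2.
\]
Fix $(x,t)$. For a suitable unit vector $c$, the real polynomial $U(s)=\re\{s\,c^\dagger m(-\ii s^2)\}$ has the coefficient $|u|$ at $s^{2N-1}$. At the zeros of $A$ we have $|U|\le|B|$, and $B/A'$ has one sign there. Lagrange interpolation gives
\[
|u|=\sum_{A(s)=0}\frac{U(s)}{A'(s)}\le\sum_{A(s)=0}\frac{B(s)}{A'(s)}=b.
\]
Conversely, define a pair by $d(-\ii s^2)=(-\ii)^NA(s)$ and $s\,m(-\ii s^2)=B(s)c$. It is reduced and has $\Delta=\chi\chi^\sharp$. Its solution has $|u(0,0)|=b$. \qed

\subsection{Rational solitons}

If $p_1=\dots=p_N=\ii\kappa$, then $u$ is a plane wave times a rational function of $x$ and $t$.

\head{Theorem 7.2.} {\it For each $N$ there are real numbers $X_1<\dots<X_N$ and $\theta_1^\pm,\dots,\theta_N^\pm$ with the following property. If $u$ has degree $N$ and $p_1=\dots=p_N=\ii\kappa$, then there are a unit vector $c$ and a real number $x_0$ such that
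\[
u=\frac{c\,\ee^{\ii(\kappa x-\kappa^2t)}}{\sqrt\kappa}\sum_{l=1}^N\frac{\ee^{\ii\theta_l^\pm}}{x-2\kappa t-X_l\sqrt{|t|}-x_0-\ii/(2\kappa)}+o(1) \tag{7.3}
\]
in $L^2(\mathbb R)$ as $t\to\pm\infty$.}

\head{Proof.} Write $P=\ii\kappa+J$ with $J$ nilpotent, and use the basis $J^jy_0$, $0\le j<N$. Put $X=x-2\kappa t$ and $\eta=\ee^{JX+\ii J^2t}y_0$. Then $y=\ee^{\ii(\kappa x-\kappa^2t)}\eta$ and $M=M_0+H(X,t)$. Here $H$ is Hermitian, and
\[
H(0,0)=0,\qquad H_X=\eta\eta^\dagger,\qquad H_t=\ii(J\eta\eta^\dagger-\eta\eta^\dagger J^\dagger).
\]
If $X$ and $t$ have weights $1$ and $2$, then $\eta_j$ and $H_{jk}$ are homogeneous of weights $j$ and $j+k+1$. With $\Gamma=\operatorname{diag}(j+\frac12)$, (4.1) and Euler's identity give
\[
JH+HJ^\dagger=\eta\eta^\dagger-y_0y_0^\dagger,\qquad XH_X+2tH_t=\Gamma H+H\Gamma. \tag{7.4}
\]

Let $t=\pm1$ and $Hz=0$. The first identity gives $|\eta^\dagger z|=|y_0^\dagger z|$. If $\eta^\dagger z=0$, it also gives $HJ^\dagger z=0$. The second identity, multiplied by $(J^\dagger z)^\dagger$ and $z$, then gives $\eta^\dagger J^\dagger z=0$. By iteration $z$ is orthogonal to all $J^k\eta$, so $z=0$. Thus the kernel of $H$ has dimension at most one, and an eigenvalue can cross zero only with positive slope $|\eta^\dagger z|^2$, where $|z|=1$.

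As in the proof of (7.1), $H$ is negative definite for $X\to-\infty$ and positive definite for $X\to+\infty$. Hence $\det H(X,\pm1)$ has exactly $N$ real zeros $X_l$, all simple. They are the same for both signs, because $H(X,-1)=H(X,1)^*$.

Now let $X=X_l\sqrt{|t|}+\xi$ with $\xi$ bounded. Put $S=|t|^{-\Gamma/2}$ and $b=y_0^\dagger M_0y_0$. With $H$ and $\eta$ on the right-hand sides evaluated at $(X_l,\pm1)$,
\begin{gather*}
SMS=H+|t|^{-1/2}(\xi\eta\eta^\dagger+b\,y_0y_0^\dagger)+O(|t|^{-1}),\\
S\eta(X,t)=|t|^{-1/4}\{\eta+O(|t|^{-1/2})\},\qquad a^\dagger S=|t|^{-1/4}\{a^\dagger y_0y_0^\dagger+O(|t|^{-1/2})\}.
\end{gather*}
The upper left entries of (2.7) give $\im b=-1/(2\kappa)$ and $|a^\dagger y_0|^2=1/\kappa$. If the unit vector $z$ spans $\ker H$, then
\[
(SMS)^{-1}=\frac{|t|^{1/2}zz^\dagger}{|\eta^\dagger z|^2(\xi+b)}+O(1).
\]
It follows that
\[
\ee^{-\ii(\kappa x-\kappa^2t)}u\to\frac{y_0^\dagger z}{\eta^\dagger z}\,\frac{a^\dagger y_0}{\xi+b}
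\]
locally uniformly in $\xi$. The first factor has modulus one and defines $\theta_l^\pm$. Take $c=\sqrt\kappa\,a^\dagger y_0$ and $x_0=-\re b$. The $N$ profiles move apart, and each has mass $2\pi$. By (7.1) they exhaust the total mass $2\pi N$, so the remainder tends to zero in $L^2$. \qed

For the massive Thirring model, the corresponding count of $N$ real zeros is left as a conjecture in [10]. The argument above establishes it for the present system.

\section{Concluding remarks}

We have shown that three classes of solutions coincide: those given by the determinants (2.9), the finite-mass ratios of exponential polynomials, and the limits of the solutions of [2] with bounded size and bounded spectral parameters. All of them are regular. Those of degree $N$ are labeled without redundancy by the strictly proper rational vector functions $r$ of degree $N$ with $\kappa|r(\ii\kappa)|^2\le1$ for $\kappa>0$. The solutions of [2] are dense in this set, and imaginary points of the spectrum occur exactly where equality holds. For general $\mu$ and $\gamma$, the right-hand sides of (7.1) and (7.2) are multiplied by $2/|\gamma|$ and $\sqrt{2/|\gamma|}$, respectively.

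Earlier classification theorems of a similar spirit concern rational solutions of the Korteweg--de Vries equation [15] and a stationary multi-component cubic system [16]. Theorem 2.2 treats time-dependent solutions and allows polynomials and any finite number of unrelated complex exponents together. Its hypothesis is placed on the variable $u$, as in Hirota's method. The case $\gamma=0$ and the nonzero backgrounds of [3] are not covered. Lemma 6.4 uses no boundary condition, and it may be useful for those problems.

\section*{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item Hisakado M and Wadati M 1995 Integrable multi-component hybrid nonlinear Schr\"odinger equations {\it J. Phys. Soc. Japan} {\bf 64} 408--413
\item Matsuno Y 2011 The bright $N$-soliton solution of a multi-component modified nonlinear Schr\"odinger equation {\it J. Phys. A: Math. Theor.} {\bf 44} 495202
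\item Matsuno Y 2019 The multi-component modified nonlinear Schr\"odinger system with nonzero boundary conditions, arXiv:1904.01716
\item Zhang H-Q 2012 Darboux transformation and $N$-soliton solution for the coupled modified nonlinear Schr\"odinger equations {\it Z. Naturforsch.} {\bf 67a} 711--722
\item Kaup D J and Newell A C 1978 An exact solution for a derivative nonlinear Schr\"odinger equation {\it J. Math. Phys.} {\bf 19} 798--801
\item Guo B, Ling L and Liu Q P 2012 High order solutions and generalized Darboux transformations of derivative Schr\"odinger equation, arXiv:1205.4369
\item Kuang Y and Tian L 2024 Higher-order soliton solutions for the derivative nonlinear Schr\"odinger equation via improved Riemann--Hilbert method {\it J. Nonlinear Math. Phys.} {\bf 31} 58
\item Sakhnovich A L 1994 Dressing procedure for solutions of non-linear equations and the method of operator identities {\it Inverse Problems} {\bf 10} 699--710
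\item M\"uller-Hoissen F and Ye R 2025 Miura transformation in bidifferential calculus and a vectorial Darboux transformation for the Fokas--Lenells equation, arXiv:2504.12822; A vectorial Darboux transformation for integrable matrix versions of the Fokas--Lenells equation, arXiv:2508.17534
\item Zhao Z, He C, Feng B and Pelinovsky D E 2026 Rational solutions for algebraic solitons in the massive Thirring model, arXiv:2603.28544
\item Bahouri H and Perelman G 2026 Global well-posedness for the derivative nonlinear Schr\"odinger equation on the circle, arXiv:2609.10005
\item Gohberg I, Kaashoek M A and Sakhnovich A L 1998 Pseudo-canonical systems with rational Weyl functions: explicit formulas and applications {\it J. Differential Equations} {\bf 146} 375--398
\item Canalis-Durand M, Ramis J-P, Sch\"afke R and Sibuya Y 2000 Gevrey solutions of singularly perturbed differential equations {\it J. Reine Angew. Math.} {\bf 518} 95--129
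\item Wright O C 2020 Maximal amplitudes of hyperelliptic solutions of the derivative nonlinear Schr\"odinger equation {\it Stud. Appl. Math.} {\bf 144}
\item Airault H, McKean H P and Moser J 1977 Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem {\it Commun. Pure Appl. Math.} {\bf 30} 95--148
\item Guo Y, Luo Y and Wei J 2026 Complete classification and nondegeneracy of $N$-component cubic nonlinear Schr\"odinger system in $\mathbb R$, arXiv:2606.16544
\end{enumerate}

\end{document}
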